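\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\tK}{\tilde{K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{\bf Anti-self-dual conformal structures with null Killing vectors: zeros and global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify smooth neutral signature anti-self-dual conformal structures with a null conformal Killing vector in a neighbourhood of an arbitrary point. This completes the classification of Dunajski and West, which excludes the zeros of the vector field. Near a zero the conformal structure is either flat or belongs to one of three explicit families. Two of these consist of Riemann extensions. The third is obtained by twistor methods and depends on one function of two variables.

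We apply the classification to compact manifolds. The signature must vanish, and if the Euler characteristic is positive then the universal cover is $S^2\times S^2$ with its flat conformal structure. In particular there is only one compact simply connected example.
\end{abstract}

\section{Introduction}

In neutral signature the anti-self-duality (ASD) equations are not elliptic, and they have many smooth solutions even on compact manifolds. LeBrun and Mason \cite{LM} found an infinite-dimensional moduli space on $S^2\times S^2$, and infinite-dimensional families remain when a circle symmetry is imposed \cite{Tod,Kamada}. We shall see that a \emph{null} symmetry behaves very differently, and that this is caused by its zeros.

Throughout, $M$ is a connected oriented four-manifold, $g$ is a smooth ASD metric of signature $++--$, and $K\not\equiv0$ is a null conformal Killing vector:
\[
\mathfrak{L}_Kg=\eta g,\qquad g(K,K)=0.
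\]
Dunajski and West \cite{DW} showed that where $K\neq0$ it is tangent to a foliation by $\beta$-surfaces whose leaf space has a projective structure. They deduced two local forms for $[g]$, one where the twist of $K$ vanishes identically and one where it has no zeros. Calderbank \cite{Cal} placed these in a gauge theory on projective surfaces, which covers a larger class of $\beta$-foliations and does not depend on the twist. Both descriptions start from a regular foliation. They give no classification near a zero of $K$, and zeros cannot be avoided on a compact manifold of non-zero Euler characteristic.

In Section \ref{null} we show that at a zero $m$ of $K$ the image of $\nabla K$ is an $\alpha$-plane, a $\beta$-plane, or $\{0\}$. We call $m$ an \emph{$\alpha$-zero}, a \emph{$\beta$-zero} or a \emph{double zero} accordingly. The number $\eta(m)$ does not depend on the choice of $g\in[g]$. Section \ref{proj} recalls the projective structure, and in Sections \ref{twistor} and \ref{local} we prove the theorem below. Indices take the values $1,2$, we write $\ip ab=a^1b^2-a^2b^1$, and local conformal factors may have either sign.

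\begin{theorem}\label{localform}
Let $m$ be any point of $M$. In a neighbourhood of $m$, for suitable coordinates centred at $m$ and a suitable $g\in[g]$, the following holds.
\begin{enumerate}
\item If $K(m)\ne0$, then $K=\p_t$ and
\begin{equation}\label{g1}
g=(dt-C\,dx-D\,dy)(dy-\beta\,dx)-H\,dz\,dx,
\end{equation}
where $\beta,C,D$ and $H\neq0$ are functions of $(x,y,z)$ with
\begin{equation}\label{eq1}
\begin{aligned}
\beta_x+\beta\beta_y&=A(\beta),& H_x+(\beta H)_y&=A'(\beta)H,\\
C_z&=H_y-(A_2+2\beta A_3)H,\quad& D_z&=-A_3H,
\end{aligned}
\end{equation}
and $A(\lam)=\sum_{k=0}^3A_k(x,y)\lam^k$ is an arbitrary cubic.

\item If $m$ is a $\beta$-zero and $c=\eta(m)\neq0$, then
\begin{equation}\label{g2}
g=dp_i\,dx^i-\Gamma^k_{ij}(x)\,p_k\,dx^idx^j,\qquad K=c\,p_i\p_{p_i},
\end{equation}
where the $\Gamma^k_{ij}$ are arbitrary.

\item If $m$ is a $\beta$-zero and $\eta(m)=0$, then
\begin{equation}\label{g3}
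g=dp_i\,dx^i+\big(x^kp_k\,P_{ij}(x)+Q_{ij}(x)\big)dx^idx^j,\qquad K=x^1\p_{p_2}-x^2\p_{p_1},
\end{equation}
where $P_{ij}$ and $Q_{ij}$ are arbitrary.

\item If $m$ is an $\alpha$-zero and $\eta(m)=0$, then
\begin{equation}\label{g4}
g=\psi\,\ip{dx}{dy}-\ip{dx}{y}\,\psi_{y^i}\,(dy^i+\phi\,dx^i),\qquad
K=\psi^{-1}y^i(\p_{x^i}-\phi\,\p_{y^i}).
\end{equation}
Here $f(q^1,q^2)$ is an arbitrary function with vanishing $2$-jet at the origin, $q(x,y)$ is the solution of $q=y+f(q)x$ near the origin, and
\begin{equation}\label{eq4}
\phi=f(q),\qquad \rho=\frac1{1-x\cdot\nabla f(q)},\qquad
\psi=1-\int_0^1\frac{\rho(x,sy)-1}{s^2}\,ds .
\end{equation}

\item If $m$ is an $\alpha$-zero with $\eta(m)\neq0$, or a double zero, then $[g]$ is flat.
\end{enumerate}
Conversely, the metrics in cases 1--4 are ASD for one of the two orientations, and $K$ is a null conformal Killing vector of the stated type.
\end{theorem}

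Case 1 merges the two forms of \cite{DW} into one which allows the twist to have zeros. It is essentially known \cite{DW,Cal}, and our contribution is cases 2--5. The metrics (\ref{g2}) and (\ref{g3}) are Riemann extensions \cite{PW}, whose conformal geometry and symmetries are studied in \cite{HSSTZ,HSSZ}. What we prove is that a single $\beta$-zero forces these forms. To our knowledge the family (\ref{g4}) is new. Its twist is $\pm(q\cdot\nabla f-f)$, and it is conformally flat only when $f$ vanishes near the origin.

For general conformal vector fields, Derdzi\'nski \cite{Der} described the zero set and the $2$-jets along it. \v{C}ap and Melnick \cite{CM} showed that a double zero lies in the closure of a conformally flat open set. In our situation case 5 gives flatness on a whole neighbourhood, without analyticity.

In Section \ref{compact} we use Theorem \ref{localform} to address the question of global properties raised at the end of \cite{DW}.

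\begin{theorem}\label{global}
Suppose in addition that $M$ is compact.
\begin{enumerate}
\item The signature of $M$ is zero.
\item If $\chi(M)\neq0$, then $[g]$ is flat on a non-empty open set. If $[g]$ is also real analytic, it is flat everywhere.
\item If $\chi(M)>0$, and in particular if $\pi_1(M)$ is finite, then the universal cover of $M$ is conformally diffeomorphic to $(S^2\times S^2,\;g_{S^2}\oplus-g_{S^2})$.
\end{enumerate}
\end{theorem}

The closest global results are those of Nakata \cite{Nak}, on Zollfrei structures near the standard one which carry a singular foliation by null surfaces, and of Davidov, Grantcharov and Mushkarov \cite{DGM}, on compact manifolds with two orthogonal, everywhere independent null conformal Killing vectors. Part 3 needs one vector field, and assumes neither analyticity, nor closed null geodesics, nor closeness to the standard structure.

Examples are collected in Section \ref{examples}. The curvature calculation behind part 1 is in the Appendix.

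\section{Null Conformal Killing Vectors}\label{null}

\subsection{Spinors in neutral signature}

Locally $TM=S\ot S'$, where $S$ and $S'$ are real rank two bundles with parallel symplectic forms, and $g(\kappa\ot\mu,\kappa'\ot\mu')=\ip\kappa{\kappa'}\ip\mu{\mu'}$. The planes $S\ot\mu$ are the $\alpha$-planes, and the planes $\kappa\ot S'$ are the $\beta$-planes. Given a null tetrad and an affine fibre coordinate $\lam$ on $PS'$, the horizontal lifts of the $\alpha$-planes are spanned by
\[
L_A=e_{A0'}+\lam e_{A1'}+a_A\p_\lam,\qquad A=0,1,
\]
with $a_A$ cubic in $\lam$. This \emph{twistor distribution} is conformally invariant. We use three standard facts, proved for smooth metrics in \cite[\S3]{LM} (where the names $\alpha$ and $\beta$ are exchanged).
\begin{itemize}
\item All $\alpha$-surfaces and $\beta$-surfaces are totally geodesic.
\item The twistor distribution is integrable if and only if $g$ is ASD \cite{Pen}. The self-dual Weyl quartic vanishes on any $\alpha$-plane tangent to an $\alpha$-surface. So to prove that $g$ is ASD it suffices to find some functions $a_A$ which make the $L_A$ integrable.
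\item If $g$ is ASD, each $\alpha$-surface has local coordinates in which its geodesics are straight lines.
\end{itemize}
We shall also divide smooth spinors, as follows.

\begin{lemma}\label{division}
Let $a,b$ be smooth $\R^2$-valued functions with $\ip ab=0$, and let $a$ be a submersion at its zeros. Then $b=ca$ for a unique smooth function $c$.
\end{lemma}
\begin{proof}
Near a zero, take $a^1,a^2$ as two of the coordinates. The identity $a^1b^2=a^2b^1$ shows that $b^1$ vanishes on $\{a^1=0\}$. Hence $b^1=ca^1$ with $c$ smooth, and then $b^2=ca^2$.
\end{proof}

\subsection{Twist and zeros}

The rest of this section does not use the ASD condition, so it is symmetric in $\alpha$ and $\beta$. A conformal Killing vector satisfies
\begin{align}
\nabla K&=U\ot1+1\ot V,\label{UV}\\
\nabla^2_{X,Y}K&=\mathrm{Riem}(X,K)Y+\Upsilon(X)Y+\Upsilon(Y)X-g(X,Y)\Upsilon^\sharp,\label{second}
\end{align}
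where $\Upsilon=\frac12d\eta$, and the endomorphisms $U$ of $S$ and $V$ of $S'$ are defined up to $(U+c,V-c)$. It is determined by its $2$-jet at a point, so $\{K\ne0\}$ is dense. The function $\eta$ is locally constant on the zero set of $K$ \cite{Der}.

Where $K\neq0$, write $K=\iota\ot o$. The trajectories of $K$ are null geodesics, and the distributions $S\ot o$ and $\iota\ot S'$ are integrable \cite[\S2.2]{DW}. We call their leaves the \emph{$\alpha$-leaves} and \emph{$\beta$-leaves}. The identity $g(\nabla_XK,K)=0$ reads
\[
\ip{U\kappa}\iota\ip\mu o+\ip\kappa\iota\ip{V\mu}o=0\quad\text{for all }\kappa,\mu .
\]
So where $K\neq0$ we can and do normalise $U$ and $V$ by
\begin{equation}\label{rankone}
\operatorname{im}U\subset\R\iota,\qquad \operatorname{im}V\subset\R o.
\end{equation}

\begin{lemma}\label{twist}
Let $\bK=g(K,\cdot)$. Where $K\ne0$ there is a conformally invariant function $h$, the \emph{twist}, with $\bK\wedge d\bK=h\,i_K\mathrm{vol}$. Its square extends smoothly to $M$ by the formula
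\begin{equation}\label{hsq}
h^2=2\tr\big((\nabla K)^2\big)-\tfrac34(\tr\nabla K)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $a=\tr U$ and $b=\tr V$. The trace-free parts $U_0$ and $V_0$ are the two halves of $\frac12d\bK$ under the Hodge decomposition. By (\ref{rankone}) they act on $K$ with eigenvalues $a/2$ and $b/2$. Hence $i_K*d\bK=\pm(a-b)\bK$, which gives $h=\pm(a-b)$. The eigenvalues of $\nabla K$ are $0,a,b,a+b$, and (\ref{hsq}) follows. Finally, $\bK\wedge d\bK$ and $i_K\mathrm{vol}$ rescale in the same way.
\end{proof}

\begin{lemma}\label{zeros}
Every zero of $K$ is an $\alpha$-zero, a $\beta$-zero or a double zero, and $h^2=\eta^2$ there. Near a $\beta$-zero, $K=\iota\ot o$ with $\iota$ and $o$ smooth, $\iota\neq0$, and $o$ transverse to the zero section. Near an $\alpha$-zero the same holds with $\iota$ and $o$ exchanged.
\end{lemma}
\begin{proof}
Differentiating $g(K,K)=0$ twice gives
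\begin{equation}\label{twice}
g(\nabla^2_{X,Y}K,K)+g(\nabla_XK,\nabla_YK)=0 .
\end{equation}
At a zero the image of $\nabla K$ is therefore totally null. Taking $X=Y=\kappa\ot\mu$ gives $\ip{U\kappa}\kappa\ip\mu{V\mu}=0$ for all $\kappa,\mu$, so $U$ or $V$ is scalar. Thus $\nabla K$ has the form $U\ot1$ or $1\ot V$, with $U$ or $V$ of rank at most one. Since $\tr\nabla K=2\eta$, formula (\ref{hsq}) gives $h^2=\eta^2$.

Near a $\beta$-zero $m$ choose a frame $e_1,e_2$ of $S$ with $e_1(m)$ spanning the image of $U$, and write $K=e_1\ot o+e_2\ot o'$. Then $o$ is a submersion at $m$, and $\ip o{o'}=0$ because $K$ is null. By Lemma \ref{division}, $K=(e_1+ce_2)\ot o$.
\end{proof}

In particular the $\beta$-foliation extends smoothly across the $\beta$-zeros, and the $\alpha$-foliation across the $\alpha$-zeros.

\subsection{Focusing}

The other foliation does not extend: its leaves run into the zero set.

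\begin{lemma}\label{focus}
Let $m$ be a $\beta$-zero or a double zero, and let $\cN$ be a neighbourhood of $m$. For every $m'$ close enough to $m$ with $K(m')\neq0$ there is a geodesic $\gamma:[0,s_0]\to\cN$ starting at $m'$, such that $\gamma([0,s_0))$ lies in an $\alpha$-leaf and $\gamma(s_0)$ is a $\beta$-zero. The same holds with $\alpha$ and $\beta$ exchanged.
\end{lemma}
\begin{proof}
Fix Euclidean norms on $S$ and $S'$ near $m$. We first show that
\begin{equation}\label{ratio}
|K|/|U_0|\to0\quad\text{as }m'\to m\text{ with }K(m')\ne0 .
\end{equation}
For a $\beta$-zero this holds because $U_0(m)\neq0$. At a double zero $\Upsilon(m)\ne0$, since the $2$-jet of $K$ is non-zero. By (\ref{rankone}) the maps $U\ot1$ and $1\ot V$ have totally null images, so only cross terms contribute to the second term of (\ref{twice}). Substituting (\ref{second}) gives
\[
\big|\Upsilon\ot\bK+\bK\ot\Upsilon-\Upsilon(K)g\big|\le \mathrm{const}\,\big(|U||V|+|K|^2\big).
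\]
The tensor on the left is bilinear in $(\Upsilon,K)$, and taking its trace shows that it vanishes only if $\Upsilon=0$ or $K=0$. Its norm is therefore at least a positive constant times $|\Upsilon||K|$, and so $|K|\le\mathrm{const}\,|U||V|$ near $m$. As $U$ and $V$ are singular, their norms are comparable to those of $U_0$ and $V_0$. Now (\ref{ratio}) follows from $V_0(m)=0$.

At $m'$ choose unit spinors $\mu\in\R o$ and $\kappa$ with $|\ip{U\kappa}\kappa|\ge\mathrm{const}\,|U_0|$, and unit spinors $\kappa',\mu'$ with $\ip{\kappa'}\kappa=\ip\mu{\mu'}=1$. Transport them in parallel along the geodesic $\gamma$ with $\dot\gamma=\kappa\ot\mu$. This geodesic stays in $\cN$ for a time independent of $m'$. Put $u=g(K,\kappa\ot\mu')$. By (\ref{UV}),
\begin{equation}\label{udot}
\dot u=\ip{U\kappa}\kappa .
\end{equation}
Until it meets a zero of $K$, the geodesic stays in the $\alpha$-leaf of $m'$, so $K\equiv u\,\kappa'\ot\mu$ modulo $\dot\gamma$. On that interval (\ref{second}) gives
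\begin{equation}\label{jacobi}
\ddot u=\Phi u,\qquad \Phi=g\big(\mathrm{Riem}(\dot\gamma,\kappa'\ot\mu)\dot\gamma,\kappa\ot\mu'\big),
\end{equation}
and $\Phi$ is bounded uniformly in $m'$. If $u=0$ and $K\neq0$ at a point of the interval, then $\iota\in\R\kappa$, and $\dot u=0$ by (\ref{rankone}). This is impossible, because $\dot u(0)\neq0$. Hence $u$ and $K$ first vanish at the same time.

Change the sign of $\mu$ and $\mu'$ if necessary so that $u(0)\dot u(0)<0$. By (\ref{ratio}), $\epsilon=|u(0)/\dot u(0)|$ tends to zero as $m'\to m$. For small $\epsilon$ the solution of (\ref{jacobi}) has a first zero $s_0\le2\epsilon$, and this zero is simple. Thus $K(\gamma(s_0))=0$, and by (\ref{udot}) $U$ is not scalar there. So $\gamma(s_0)$ is a $\beta$-zero.
\end{proof}

\section{Projective structures}\label{proj}

From now on $g$ is ASD. The next lemma is the smooth form of \cite[Theorem 1]{DW}; see also \cite{Cal,Nak}. We include the proof since we need it at $\beta$-zeros.

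\begin{lemma}\label{lax}
Suppose that $K(m)\neq0$ or that $m$ is a $\beta$-zero, and let $(x,y)$ be independent first integrals of the $\beta$-foliation near $m$. Then the twistor distribution is spanned by
\[
L_0=X_0+\lam X_1,\qquad L_1=\p_x+\lam\p_y+W_0+\lam W_1+A(x,y,\lam)\p_\lam,
\]
where $X_0,X_1,W_0,W_1$ are tangent to the $\beta$-foliation and $A$ is cubic in $\lam$. The natural lift of $K$ to $PS'$ has no $\p_\lam$ term.
\end{lemma}
\begin{proof}
Choose the conformal factor and tetrad so that $e_{00'},e_{01'}$ are tangent to the leaves and $e_{10'},e_{11'}$ project to $\p_x,\p_y$. The bracket $[L_0,L_1]$ annihilates $x$, so it is a multiple of $L_0$. Applying it to $y$ gives $a_0=0$, and applying it to $\lam$ then gives $L_0(a_1)=0$.

The function $\lam$ is the slope of the projection of an $\alpha$-plane to the $(x,y)$-plane, so it is preserved by the flow of $K$. Thus $[K,L_1]$ is also a multiple of $L_0$, and $K(a_1)=0$. On a dense set $K$ and $L_0$ span the tangent plane of the leaf, so $A=a_1$ depends only on $(x,y,\lam)$.
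\end{proof}

The projective structure on the leaf space is given by the ODE $y''=A(x,y,y')$. The following special case is a familiar calculation for Walker metrics.

\begin{lemma}\label{walker}
Let $g=dp_i\,dx^i+B_{ij}(x,p)\,dx^idx^j$, oriented so that the level sets of $(x^1,x^2)$ are $\beta$-surfaces. It has an integrable twistor distribution of the form in Lemma \ref{lax} if and only if
\begin{equation}\label{Bform}
B_{ij}=Q_{ij}(x)-\Gamma^k_{ij}(x)p_k+b(x)p_ip_j .
\end{equation}
\end{lemma}
\begin{proof}
Here $L_0=\p_{p_2}-\lam\p_{p_1}$. Put $B=B_{11}+2\lam B_{12}+\lam^2B_{22}$. Since $L_1$ projects to a null vector, $L_1(p_1+\lam p_2)=Ap_2-B$. The bracket $[L_0,L_1]$ is a multiple of $L_0$ exactly when it annihilates $p_1+\lam p_2$, that is, when $L_0B=A$. So the condition is that $L_0B$ does not depend on $p$.

Write $\p_i=\p_{p_i}$. The condition says that all second $p$-derivatives of the $B_{ij}$ vanish, except for $\p_1^2B_{11}=2\p_1\p_2B_{12}=\p_2^2B_{22}$. The first expression for this function shows that it is annihilated by $\p_2$, and the last that it is annihilated by $\p_1$. This is (\ref{Bform}).
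\end{proof}

\section{Null Killing Vectors and Twistor Space}\label{twistor}

At an $\alpha$-zero the $\beta$-foliation is singular and Lemma \ref{lax} is not available. We take coordinates from twistor space instead.

\subsection{Construction of the metrics}

In coordinates $(x^i,y^i,\lam)$ put
\[
Y=x+\lam y,\qquad R=y^i\p_{y^i},\qquad D_i=\p_{y^i}-\lam\p_{x^i},\qquad \cE=R-\lam\p_\lam .
\]
For $\lam\neq0$ the fields $D_1,D_2,\cE$ span the kernel of $dY$. They satisfy $[D_1,D_2]=0$ and $[D_i,\cE]=D_i$.

\begin{proposition}\label{construct}
The metric (\ref{g4}) is ASD, and $K$ is a null conformal Killing vector with twist $h=\pm(q\cdot\nabla f-f)$. The points of $\{y=0\}$ are $\alpha$-zeros with $\eta=0$. For any one of these points the following are equivalent: $[g]$ is flat near it; $h$ vanishes near it; $f$ vanishes near the origin.
\end{proposition}
\begin{proof}
Differentiating $q=y+f(q)x$ gives $dq-x\,df=dy+\phi\,dx$. Hence $\p_{x^i}-\phi\p_{y^i}$ is the $x^i$-derivative at fixed $q$, and $\phi_{y^i}=f_{q^i}/(1-x\cdot\nabla f)$. It follows that
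\begin{equation}\label{transport}
\phi_{x^i}=\phi\phi_{y^i},\qquad \rho_{x^i}=(\phi\rho)_{y^i}.
\end{equation}
Since $\rho-1=O(|y|^2)$, the function $\psi$ is smooth. It satisfies
\begin{equation}\label{wave}
\psi-R\psi=\rho,\qquad \psi_{x^1y^2}=\psi_{x^2y^1}.
\end{equation}
The first equation follows by integration by parts. The second holds for $\rho$ by (\ref{transport}), and hence for $\psi$.

The vector fields
\begin{equation}\label{lax4}
L_i=D_i+(1-\lam\phi)\,b_i\,\cE,\qquad b_i=\psi_{y^i}/\rho,
\end{equation}
project to $E_i-\lam F_i$, where $E_i=\p_{y^i}+b_iR$ and $F_i=\p_{x^i}+\phi b_iR$. The coframe dual to $(E_i,F_i)$ is $(\theta^i,dx^i)$ with
\[
\theta^i=dy^i-y^i\psi^{-1}\psi_{y^j}(dy^j+\phi\,dx^j),
\]
and (\ref{g4}) is $g=\psi\ip{dx}\theta$. So the $E_i-\lam F_i$ span a family of null planes, which we take to be the $\alpha$-planes. The vector $K=\psi^{-1}y^i(F_i-\phi E_i)$ is null, and has the lift
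\begin{equation}\label{lift}
\tK=K-\psi^{-1}(1-\lam\phi)\p_\lam=\frac{(1-\lam\phi)\cE-y^iD_i}{\lam\psi}.
\end{equation}
Where $\lam\neq0$ and $\lam\phi\neq1$, consider the system
\begin{equation}\label{Tsystem}
D_iT=\lam\psi_{y^i},\qquad \cE T=-\frac{\lam\rho}{1-\lam\phi}.
\end{equation}
The compatibility condition from $[D_1,D_2]=0$ is the second equation in (\ref{wave}). The one from $[D_i,\cE]=D_i$ is
\[
D_i\Big(\frac\rho{1-\lam\phi}\Big)=-R\psi_{y^i},
\]
and both sides equal $\rho_{y^i}$, by (\ref{transport}) and (\ref{wave}). So local solutions $T$ exist. The functions $Y^1,Y^2,T$ are independent first integrals of (\ref{lax4}), and therefore $g$ is ASD. Moreover $\tK Y=0$ and $\tK T=-1$, so the flow of $K$ preserves the $\alpha$-planes and is conformal. Along $y=0$ the linear part of $K$ is $y^i\p_{x^i}$, which is nilpotent with image the $\alpha$-plane $\lam=\infty$.

Up to a constant factor,
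\[
\bK=\ip y{dy+\phi\,dx}=\ip q{dq}+\ip x{q\,df-f\,dq}.
\]
On $x=0$ we have $\psi=1$ and $\psi_{y^i}=0$, and we find there
\[
\bK\wedge d\bK=\pm(q\cdot\nabla f-f)\,\ip{dx}q\wedge dq^1\wedge dq^2=\pm(q\cdot\nabla f-f)\,i_K\mathrm{vol}.
\]
The $\alpha$-leaves are the level sets of $q$, and $h$ is constant on $\alpha$-leaves. (This is shown in Case 1 of Section \ref{local}, independently of the present section.) The formula for $h$ follows.

If $f=0$, then $g=\ip{dx}{dy}$ is flat. If $[g]$ is flat near a point of $\{y=0\}$, then $K$ is quadratic in flat coordinates, so by (\ref{hsq}) $h^2$ is a polynomial of degree at most two. Since $h^2=O(|y|^6)$, it is zero. Finally, if $h=0$ near such a point, then $f$ is homogeneous of degree one near the origin. It is then linear, and so zero.
\end{proof}

\subsection{Coordinates from twistor space}

\begin{proposition}\label{alphazero}
Near an $\alpha$-zero $m$ with $\eta(m)=0$, the pair $([g],K)$ has the form (\ref{g4}).
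\end{proposition}
\begin{proof}
Write $K=\iota\ot o$ as in Lemma \ref{zeros}, and let $\Sigma=\{\iota=0\}$. Along $\Sigma$ we have $\eta=0$, so $\nabla K=1\ot V$ with $V$ nilpotent, and both the kernel and the image of $V$ are $\R o$. Thus $T\Sigma=S\ot o$, and $\Sigma$ is a leaf of the extended $\alpha$-foliation.

\medskip\noindent\emph{Step 1. Twistor functions.}
Let $\tK$ be the natural lift of $K$ to $PS'$. Over $\Sigma$ it is vertical and vanishes only at $[o]$. Fix a point $[\pi]\neq[o]$ in the fibre over $m$. Near this point $\tK$ descends to a non-zero vector field on the local leaf space of the twistor distribution. So there are independent first integrals $Y^1,Y^2,T$, vanishing at the point, with
\[
\tK Y=0,\qquad \tK T=-1 .
\]
Over $\Sigma$ the $Y^i$ are constant along the fibres. They define coordinates on $\Sigma$, since $PS'|_\Sigma$ is transverse to the twistor distribution at $[\pi]$. We choose them so that the geodesics of $\Sigma$ are straight lines.

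The equation $T=0$ defines a section of $PS'$, again denoted by $[\pi]$. Let $x$ be the restriction of $Y$ to this section. Its level sets are $\alpha$-surfaces tangent to $S\ot\pi$. Put $y=dx(K)$. This is the image of $\iota$ under an isomorphism $S\to\R^2$, so $(x,y)$ are coordinates near $m$ with $\Sigma=\{y=0\}$. Choose the affine fibre coordinate $\lam$ so that $T=\lam+O(\lam^2)$. Then $\tK Y=0$ gives $Y=x+\lam y+O(\lam^2)$.

\medskip\noindent\emph{Step 2. The map $x$ sends trajectories of $K$ to straight lines.}
For $m'\notin\Sigma$ let $k(m')$ be the Euclidean curvature, at $x(m')$, of the image of the trajectory through $m'$. On a $\beta$-leaf the map $x$ has rank one, with kernel spanned by $X=\iota\ot\pi$. So each $\beta$-leaf is locally mapped onto a curve, and $k$ is constant along the trajectories of $X$.

On each level set of $x$ the field $X$ vanishes at the point of $\Sigma$. Its linear part there is a non-zero multiple of the identity, since $\nabla K=1\ot V$ and $V\pi\ne0$. The trajectory of $X$ through $m'$ therefore contains points $m_n$ converging to a point of $\Sigma$. After passing to a subsequence, the unit vectors $K/|K|$ at $m_n$ converge to a vector in $S\ot o=T\Sigma$. The trajectories of $K$ through $m_n$, parametrised as geodesics, then converge with their derivatives to a geodesic of $\Sigma$. The image of this geodesic is straight, so $k(m')=\lim k(m_n)=0$.

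\medskip\noindent\emph{Step 3. We may assume that $Y=x+\lam y$.}
The flow of $\tK$ preserves $Y$ and moves any point to $\{T=0\}$. By Step 2 the image of a fibre under $Y$ thus lies on the line $x+\R y$. So for $y\neq0$ we have $Y=x+\mu y$, where $\mu=\lam+e\lam^2+O(\lam^3)$. The function $e$ is smooth across $\Sigma$ by Lemma \ref{division}, and replacing $\lam$ by $\lam/(1-e\lam)$ makes $e=0$.

The $\alpha$-planes are spanned by vectors $E_i-\lam F_i$ with $dx^j(E_i)=0$ and $dx^j(F_i)=\delta_i^j$. They are annihilated by $\ip y{dY}=\ip y{dx}+\mu\ip y{dy}$, so
\[
\mu\,\ip y{dy}(E_i-\lam F_i)=\lam\,\ip y{dx}(F_i).
\]
Since $\ip y{dy}(E_i)\neq0$ for some $i$, the function $\mu$ is a M\"obius function of $\lam$. Hence $\mu=\lam$.

\medskip\noindent\emph{Step 4. The function $f$.}
Let $[o]$ be given by $\lam^{-1}=\phi$, where $\phi$ is smooth. The twistor distribution is polynomial in $\lam$, so for $y\ne0$ the point $[y+\lam^{-1}x:\lam^{-1}]\in\R\mathbb{P}^2$ is constant along it for all values of $\lam$. In particular $[y+\phi x:\phi]$ is constant on $\alpha$-leaves. Along $\Sigma$ the $\alpha$-plane $\lam$ is the kernel of $dx+\lam\,dy$, so $\phi=0$ there.

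Let $q^1,q^2$ be the first integrals of the $\alpha$-foliation with $q(0,y)=y$, and put $f(y)=\phi(0,y)$. Then $[y+\phi x:\phi]=[q:f(q)]$, and Lemma \ref{division} gives $(y+\phi x,\phi)=c\,(q,f(q))$, with $c$ smooth and equal to $1$ on $x=0$. Replace $(y,\lam,\phi)$ by $(y/c,c\lam,\phi/c)$ and put $\psi=1/c$. We still have $Y=x+\lam y$, and now
\[
q=y+f(q)x,\qquad \phi=f(q),\qquad T=\lam\psi+\lam^2T_2+O(\lam^3),\qquad\psi(0,y)=1 .
\]
We have $f(0)=0$. A projective change $Y\mapsto Y/(1-a\cdot Y)$ in Step 1 replaces $f(y)$ by $f(y)-a\cdot y$, so we may also assume that $\nabla f(0)=0$. Since $Kq=0$ and $dx(K)=y/\psi$, the field $K$ has the form in (\ref{g4}). Since $\tK Y=0$, its lift is (\ref{lift}).

\medskip\noindent\emph{Step 5. The equations for $\psi$.}
The twistor distribution lies in the span of $D_1,D_2,\cE$. By Lemma \ref{division} this gives $E_i=\p_{y^i}+b_iR$ and $F_i=\p_{x^i}+b'_iR$ with smooth $b_i,b'_i$. The vectors $F_i-\phi E_i$ annihilate $q$, so $b'_i=\phi b_i$. The distribution is therefore spanned by $D_i+(1-\lam\phi)b_i\cE$. These fields annihilate $T$, and $\tK T=-1$. With $\rho=\psi/(1+b\cdot y)$, these equations say that
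\[
(1-\lam\phi)\,\cE T=-\lam\rho,\qquad D_iT=\lam\rho\,b_i .
\]
At order $\lam$ we obtain $\rho=\psi-R\psi$ and $b_i=\psi_{y^i}/\rho$. So the twistor distribution is (\ref{lax4}), the metric has the form in (\ref{g4}), and $T$ satisfies (\ref{Tsystem}). At order $\lam^2$ we obtain
\[
(R-2)T_2=-\phi\rho,\qquad \p_{y^i}T_2=\psi_{x^i}.
\]
Eliminating $T_2$ gives $\psi_{x^1y^2}=\psi_{x^2y^1}$ and $\rho_{x^i}=(\phi\rho)_{y^i}$.

The last equation determines $\rho$ along the level sets of $q$ from its value $1$ on $x=0$, so $\rho$ is as in (\ref{eq4}). On $y=0$ we have $\rho_{y^i}=-R\psi_{y^i}=0$, which forces the Hessian of $f$ to vanish at the origin. Let $\psi_0$ be the function given by the integral in (\ref{eq4}). Then $\psi-\psi_0$ is homogeneous of degree one, hence linear, in $y$. Both functions satisfy the second equation of (\ref{wave}), so $\psi=\psi_0+y\cdot\nabla G(x)$ for a function $G$ with $G(0)=0$.

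\medskip\noindent\emph{Step 6. Removing $G$.}
Let $g_0,K_0,\tK_0$ be built from $\psi_0$. The function $T_0=T-G(Y)+G(x)$ satisfies (\ref{Tsystem}) with $\psi_0$ in place of $\psi$. So $Y,T_0$ are first integrals of the twistor distribution of $g_0$, and $\tK_0T_0=-1$.

Move each point $(x,y,\lam)$ along $\tK_0$ for time $G(x)$. This map covers a local diffeomorphism $\Psi$ of $M$ with $\Psi(m)=m$ and $d\Psi(m)=1$, and it pulls $(Y,T_0)$ back to $(Y,T-G(Y))$. It therefore takes the twistor distribution of $g$ to that of $g_0$, and takes $\tK$ to $\tK_0$ modulo this distribution. Hence $\Psi$ is conformal from $g$ to $g_0$. At each point $\Psi_*K-K_0$ lies in an open set of $\alpha$-planes, so it vanishes.
\end{proof}

\section{Local classification}\label{local}

\emph{Proof of Theorem \ref{localform}.} By Lemma \ref{zeros} the five cases are exhaustive. Case 4 consists of Propositions \ref{construct} and \ref{alphazero}.

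\medskip\noindent\textbf{Case 1: $K(m)\neq0$.}
We follow \cite[\S5]{DW}, with a different choice of $z$. Start from Lemma \ref{lax}. After a linear change of $(x,y)$ and a rescaling of $L_0$, we have $L_0=K+(\lam-\beta)X_1$. The bracket $[K,L_0]=-K(\beta)X_1+(\lam-\beta)[K,X_1]$ is a multiple of $L_0$. The factor does not depend on $\lam$, since both fields are linear in $\lam$. Putting $\lam=\beta$ shows that the factor and $K(\beta)$ vanish. Thus $[K,X_1]=0$, and we may take $K=\p_t$ and $X_1=\p_z$.

Subtract a multiple of $L_0$ from $L_1$ so that its $\p_z$ coefficient $E$ is independent of $\lam$. Then $[K,L_1]$ is a $\lam$-independent multiple of $L_0$ with no $\lam\p_z$ term, so it vanishes. Replace $z$ by the first integral of $\p_x+\beta\p_y+E\p_z$ which equals $z$ on $x=0$. The $\p_z$ coefficient of $L_1$ becomes a multiple of $\lam-\beta$, and can be removed using $L_0$. We arrive at
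\[
L_0=H\p_t+(\lam-\beta)\p_z,\qquad L_1=\p_x+\lam\p_y+(C+\lam D)\p_t+A(\lam)\p_\lam,
\]
with coefficients independent of $t$ and with $H=1$ on $x=0$. The corresponding metric is (\ref{g1}), and
\[
[L_1,L_0]=\big(H_x+\lam H_y-(\lam-\beta)(C_z+\lam D_z)\big)\p_t+\big(A(\lam)-\beta_x-\lam\beta_y\big)\p_z .
\]
For this to be a multiple of $L_0$, the $\p_z$ coefficient must vanish at $\lam=\beta$. This is the first equation in (\ref{eq1}). The factor is then
\[
A'(\beta)-\beta_y+(\lam-\beta)\big(A_2+(\lam+2\beta)A_3\big),
\]
and the $\p_t$ coefficient gives the other three equations. The same calculation proves the converse.

We record two consequences. First, $h=\pm\beta_z/H$. Differentiating the first equation of (\ref{eq1}) shows that $\beta_z$ satisfies the same linear equation as $H$. Hence $h$ is annihilated by $\p_t$ and $\p_x+\beta\p_y$, that is,
\begin{equation}\label{firstint}
h\text{ is constant on the $\alpha$-leaves.}
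\end{equation}
Second, by (\ref{eq1}) and the normalisation of $H$ on $x=0$,
\begin{equation}\label{poly}
\text{if $h\equiv0$, then $\beta$ and $H$ are independent of $z$, and $C$ and $D$ are affine in $z$.}
\end{equation}

\medskip\noindent\textbf{Case 2: a $\beta$-zero with $c=\eta(m)\neq0$.}
Along the zero surface $\Sigma$ we have $\nabla K=U\ot1$, where $U$ has rank one and trace $c$. So the $\beta$-foliation is transverse to $\Sigma$, and $K/c$ induces the identity on the normal bundle of $\Sigma$. A vector field which vanishes on a submanifold and induces the identity on its normal bundle is the Euler field of a tubular neighbourhood \cite[Proposition 2.7]{BLM}. Thus $K=c\,p_i\p_{p_i}$ in coordinates $(x^i,p_i)$.

The level sets of $x$ are the leaves of the foliation, since $K$ is tangent to the leaves. So $g=a^i_j\,dp_i\,dx^j+B_{ij}\,dx^idx^j$. Rescale to make $\det a$ constant. Then $\eta=\frac12\operatorname{div}K=c$, so $g$ is homogeneous of degree one under dilations of $p$. By smoothness $a$ is independent of $p$ and $B$ is linear in $p$. The substitution $p_j\mapsto a^i_jp_i$ gives (\ref{g2}). This argument did not use the ASD condition. The converse follows from Lemma \ref{walker}, and a direct calculation gives $h=\pm c$.

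\medskip\noindent\textbf{Case 3: a $\beta$-zero with $\eta(m)=0$.}
At all zeros near $m$ we have $h^2=\eta^2=0$. By Lemma \ref{focus} and (\ref{firstint}), $h\equiv0$ near $m$.

In the notation of Lemma \ref{lax}, define a one-form $\tau$ along the $\beta$-foliation by
\[
[X_0,X_1]=\tau(X_1)X_0-\tau(X_0)X_1.
\]
It does not depend on the choice of $(x,y)$, and it changes by $-du$ when $L_0$ is multiplied by $e^u$. Near a point where $K\neq0$, the fields $H\p_t-\beta\p_z$ and $\p_z$ commute by (\ref{poly}). So $\tau$ is closed along the leaves on a dense set, and hence everywhere. By the Poincar\'e lemma with parameters we can rescale $L_0$ near $m$ so that $[X_0,X_1]=0$.

Write $(x^1,x^2)=(x,y)$ and choose coordinates with $X_0=\p_{p_2}$ and $X_1=-\p_{p_1}$. The metric is then as in Lemma \ref{walker}, with $B_{ij}$ given by (\ref{Bform}). Put $K=k_i\p_{p_i}$. The $dp\,dx$ terms of $\mathfrak{L}_Kg=\eta g$ give $\p k_i/\p p_j=\eta\,\delta_i^j$. Since $\bK$ is a constant multiple of $k_idx^i$, this gives $h=\pm\eta$. So $\eta=0$ and $k_i=k_i(x)$. The remaining terms are
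\[
\p_{(i}k_{j)}-\Gamma^l_{ij}k_l+2b\,k_{(i}p_{j)}=0 .
\]
Hence $b=0$, and $k=k_idx^i$ is a Killing one-form for the connection $\Gamma$, with $k(0)=0$ and $dk(0)\neq0$.

The form of $g$ is preserved by changes of the coordinates $x$, with $p$ transforming as a covector and $\Gamma$ as a connection. Choose normal coordinates for $\Gamma$. The function $k(\dot\gamma)$ is constant along each geodesic, so $k_ix^i=0$. By Lemma \ref{division}, $k=w(x)(x^1dx^2-x^2dx^1)$ with $w(0)\ne0$. Replace $p$ by $p/w$ and $g$ by $g/w$. The coefficients $B_{ij}$ remain affine in $p$, and $K$ becomes $x^1\p_{p_2}-x^2\p_{p_1}$. The Killing equation now reads $x^1\Gamma^2_{ij}=x^2\Gamma^1_{ij}$, so $\Gamma^k_{ij}=-x^kP_{ij}$ by Lemma \ref{division}. This is (\ref{g3}). The converse follows from Lemma \ref{walker} and the same equation.

\medskip\noindent\textbf{Case 5.}
At an $\alpha$-zero with $\eta(m)\neq0$, the argument of Case 2 puts $g$ in the form (\ref{g2}), with the level sets of $x$ now being $\alpha$-surfaces. By Lemma \ref{walker}, $g$ is ASD for the opposite orientation too, so it is conformally flat.

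Let $m$ be a double zero, and let $m'$ be a nearby point with $K(m')\neq0$. By Lemma \ref{focus} the $\alpha$-leaf of $m'$ comes arbitrarily close to a $\beta$-zero. Near that zero $h^2$ is constant, by Cases 2 and 3. It follows from (\ref{firstint}) that $h^2$ is constant near $m'$. The smooth function $h^2$ thus has zero differential on a dense subset of a neighbourhood of $m$. Since $h^2(m)=0$, we get $h\equiv0$ on a neighbourhood $\cN$ of $m$.

Now apply Lemma \ref{focus} to $\cN$ with $\alpha$ and $\beta$ exchanged. For $m'$ close enough to $m$ we obtain a geodesic $\gamma$ in the $\beta$-leaf of $m'$ which ends at an $\alpha$-zero $\gamma(s_0)\in\cN$. There $\eta^2=h^2=0$, so $[g]$ is flat near $\gamma(s_0)$ by Propositions \ref{alphazero} and \ref{construct}.

The set of $s\in[0,s_0)$ such that $[g]$ is flat near $\gamma(s)$ is therefore open and non-empty. It is also closed. Indeed, in the coordinates of Case 1 centred at a limit point, $x$ and $y$ are constant along $\gamma$, while by (\ref{poly}) the Weyl tensor is independent of $t$ and polynomial in $z$. So the Weyl tensor vanishes at $m'$, and by density it vanishes on a neighbourhood of $m$. \hfill$\square$

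\section{Compact manifolds}\label{compact}

\emph{Proof of Theorem \ref{global}.} If $\pi_1(M)$ is finite then $\chi(M)=2+b_2>0$. All three statements may be checked on a finite cover, so we assume that the structure group reduces to the identity component of $SO(2,2)$.

\subsection{Global spinors}

Near every point we can write $K=\iota\ot o$ with $\iota$ and $o$ smooth and transverse to the zero sections. Away from double zeros this follows from Lemma \ref{zeros}. Near a double zero $[g]$ is flat, and in flat coordinates $K^{AA'}=x^{AB'}b_{BB'}x^{BA'}$ with $b$ constant. As $K$ is null, so is $b$. Writing $b_{BB'}=\xi_B\pi_{B'}$, we take
\begin{equation}\label{flatspinors}
\iota^A=x^{AB'}\pi_{B'},\qquad o^{A'}=x^{BA'}\xi_B .
\end{equation}

By Lemma \ref{division}, two such factorisations differ by $(\iota,o)\mapsto(u\iota,u^{-1}o)$ with $u$ smooth and non-zero. The transition maps between local spin bundles are defined up to a common sign, and we fix this sign by requiring $u>0$. Since $\iota\neq0$ on a dense set, the transition maps and the functions $u$ then satisfy the cocycle condition. A partition of unity reduces the $u$ to $1$. Thus $S$, $S'$, $\iota$ and $o$ exist globally.

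\begin{lemma}\label{maxwell}
There is a smooth one-form $a$ on $M$ such that
\begin{equation}\label{charged}
\nabla_{A'(A}\iota_{B)}=a_{A'(A}\iota_{B)},\qquad \nabla_{A(A'}o_{B')}=-a_{A(A'}o_{B')}.
\end{equation}
The first Pontryagin form of $g$ is a constant multiple of $da\wedge da$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Hence $p_1(M)=0$, and part 1 follows from the signature theorem.

\subsection{The Euler characteristic}

Regard the oriented plane bundles $S$ and $S'$ as complex line bundles $L$ and $L'$, with Chern classes $e$ and $e'$. Give $TM$ the complex structure and orientation coming from $L$. Then $TM\cong(L\ot L')\oplus(L\ot\bar L')$. Its Euler class is $e^2-e'^2$, and $p_1=2(e^2+e'^2)$. So $\chi(M)=2e^2[M]$.

On the compact surface $Z=\{\iota=0\}$, equation (\ref{charged}) gives $\nabla_{\kappa\ot\mu}\iota=\ip\pi\mu\kappa$ for a section $\pi$ of $S'|_Z$. By transversality $\pi$ has no zeros. Thus $\nabla\iota$ is complex linear and $TZ=S\ot\pi\cong L|_Z$. It follows that $e^2[M]=e[Z]=\chi(Z)$, and so
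\begin{equation}\label{euler}
\chi(M)=2\chi(Z).
\end{equation}

\begin{lemma}\label{flatnear}
If $\Sigma$ is a component of $Z$ with $\chi(\Sigma)\neq0$, then $[g]$ is flat near $\Sigma$.
\end{lemma}
\begin{proof}
Each point of $\Sigma$ falls under case 4 or case 5 of Theorem \ref{localform}. Suppose that all fall under case 4. Then $\Sigma$ is a leaf of the $\alpha$-foliation, so its normal bundle has a flat connection. This bundle is $S|_\Sigma\cong T\Sigma$. But the tangent bundle of a closed oriented surface has a flat connection only if $\chi=0$ \cite{Mil}.

Hence $\Sigma$ contains a point of case 5. The set of points of $\Sigma$ near which $[g]$ is flat is therefore open and non-empty. It is closed by case 5 and the last statement of Proposition \ref{construct}.
\end{proof}

Together with (\ref{euler}) this proves part 2.

\subsection{Rigidity}

Let $\chi(M)>0$. By (\ref{euler}) the oriented surface $Z$ has a component $\Sigma\cong S^2$. Lift it to the universal cover $\tilde M$, on which $K$ is complete.

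Let $\cQ$ be the Grassmannian of oriented planes in $\R^4$, which is $S^2\times S^2$ with its flat conformal structure. Its maximal $\alpha$-surfaces are the spheres $\Sigma_v$ of planes containing a vector $v\ne0$. Any two of these spheres meet.

By Lemma \ref{flatnear}, a simply connected neighbourhood $\cN$ of $\Sigma$ has an orientation preserving conformal immersion $\delta:\cN\to\cQ$. The restriction of $\delta$ to $\Sigma$ is a covering of some $\Sigma_v$, hence a diffeomorphism onto it. After shrinking $\cN$ we may assume that $\delta$ is an embedding.

By Liouville's theorem $\delta_*K$ is induced by an endomorphism $K_0$ of $\R^4$, defined modulo scalars. It preserves every plane containing $v$, so we may take $K_0=v\ot\xi$ for a covector $\xi\neq0$. Replacing $K$ by $-K$ if necessary, assume that $\xi(v)\geq0$. Then $e^{tK_0}w=w+s(t)\xi(w)v$, where $s(t)\to\infty$ as $t\to\infty$.

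Let $\Omega\subset\cQ$ be the set of planes not contained in $\ker\xi$. Its complement is a sphere, of codimension two. As $t\to\infty$ the flow of $K_0$ moves $\Omega$ towards $\Sigma_v$, uniformly on compact subsets. Hence the formula
\[
\Psi=\exp(-tK)\circ\delta^{-1}\circ\exp(tK_0),\qquad t\gg0,
\]
defines a conformal immersion $\Psi:\Omega\to\tilde M$.

We claim that $\Psi(\Omega)$ is dense. The argument is of a kind used in the study of removable singularities of conformal maps; compare \cite{Fra}. The map $\Psi$ lifts to a map from $O(3,3)|_\Omega$ to the conformal Cartan bundle of $\tilde M$, and this lift pulls the normal Cartan connection back to the Maurer--Cartan form \cite{Kob}. Fix $u_0\in O(3,3)|_\Omega$. Given $m\in\tilde M$, join the image of $u_0$ to a point over $m$ by a smooth path, and develop this to a path in $O(3,3)$ starting at $u_0$. Since $\cQ\setminus\Omega$ has codimension two, there are paths from $u_0$ which lie over $\Omega$ and are arbitrarily $C^1$-close to the development. By continuous dependence for ODEs, their images under the lift of $\Psi$ end arbitrarily near the given point over $m$. This proves the claim.

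It follows that $\tilde M$ is conformally flat, so $\delta$ extends to a developing map $\delta:\tilde M\to\cQ$. This map relates $K$ to $K_0$, and hence $\delta\circ\Psi=\mathrm{id}_\Omega$. Thus $\delta$ is a local diffeomorphism which is injective on a dense open set. Such a map is injective, and we may regard $\tilde M$ as an open subset of $\cQ$.

Every deck transformation takes $\Sigma$ to a compact $\alpha$-surface in $\cQ$, that is, to a sphere $\Sigma_{v'}$, and this sphere meets $\Sigma$. As the action is properly discontinuous, the deck group is finite. So $\tilde M$ is compact, and $\tilde M=\cQ$. \hfill$\square$

\section{Examples}\label{examples}

\subsection{Twist with zeros}
Take $A=C=D=0$, $H=1$ and $\beta=z^2$ in (\ref{g1}). Then
\[
g=dt\,(dy-z^2dx)-dz\,dx,\qquad h=\pm2z .
\]
Neither normal form of \cite{DW} applies to $K=\p_t$ at the points with $z=0$.

\subsection{A curved $\alpha$-zero}
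Take $f=(q^1)^3$, so that $q^1=y^1+x^1(q^1)^3$. The substitution $sy^1=\sigma-x^1\sigma^3$ in (\ref{eq4}) gives
\[
\phi=(q^1)^3,\qquad \psi=1-3x^1y^1\int_0^{q^1}\frac{d\sigma}{(1-x^1\sigma^2)^2},\qquad h=\pm2(q^1)^3 .
\]
This metric is real analytic and not conformally flat. If instead $f$ vanishes to infinite order at the origin, but not on a neighbourhood of it, we obtain a curved structure which agrees with the flat one to all orders along the zero set of $K$.

\subsection{The hypotheses of Theorem \ref{global}}
The condition $\chi(M)\neq0$ cannot be dropped from part 2. For a doubly periodic analytic function $Q$ with $Q_{x^2x^2}\not\equiv0$, the pp-wave $dp_i\,dx^i+Q(x)(dx^1)^2$ is an ASD metric on $T^4$ which has null Killing vectors and is not conformally flat \cite[\S6.3]{DW}. The condition that $K$ is null cannot be dropped from part 3, in view of the circle-invariant metrics on $S^2\times S^2$ in \cite{Tod,Kamada}.

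\section{Outlook}

Theorem \ref{localform} describes a null conformal symmetry near every point, and Theorem \ref{global} settles the compact case with $\chi>0$. For $\chi<0$ we have proved conformal flatness everywhere only for analytic structures, and we do not know whether it holds for smooth ones. For $\chi=0$ there are curved examples, and a classification would require an understanding of the transversely projective foliation by $\beta$-leaves.

\appendix
\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{maxwell}.}
For $K=\iota\ot o$ the conformal Killing equation is
\[
o^{(B'}\nabla^{A')}{}_{(A}\iota_{B)}+\iota_{(B}\nabla_{A)}{}^{(A'}o^{B')}=0 .
\]
Regard symmetric spinors as polynomials. Where $K\neq0$, the linear forms $\iota$ and $o$ are coprime, so (\ref{charged}) holds for a unique one-form $a$. This is the canonical connection of \cite{Cal}.

The first equation of (\ref{charged}) determines $a$ smoothly where $\iota\neq0$, and the second does so where $o\neq0$. Hence $a$ extends across the $\alpha$-zeros and $\beta$-zeros. The spinors (\ref{flatspinors}) satisfy the twistor equation, which is conformally invariant. Under $(\iota,o)\mapsto(u\iota,u^{-1}o)$ the form $a$ changes by $d\log|u|$. So $a$ extends across the double zeros too.

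Let $F_{AB}$ and $F_{A'B'}$ be the two halves of $F=da$. Apply $\nabla-a$ to the first equation of (\ref{charged}), contract the primed indices and symmetrise the unprimed ones. Treat the second equation in the same way, with $\nabla+a$ and with the two kinds of index exchanged. The Ricci identities give the integrability conditions of the charged twistor equation \cite[\S6.1]{PR}:
\[
C_{ABCD}\iota^D=k\,F_{(AB}\iota_{C)},\qquad C_{A'B'C'D'}o^{D'}=k'F_{(A'B'}o_{C')},
\]
where $k$ and $k'$ are non-zero universal constants. Since $C_{A'B'C'D'}=0$, we get $F_{A'B'}=0$.

Where $\iota\neq0$, complete it to a normalised dyad $(\iota,\kappa)$. Let $\Psi_j$ and $F_j$ be the components of $C_{ABCD}$ and $F_{AB}$ containing $j$ factors of $\kappa$. The first condition gives $\Psi_0=0$ and $\Psi_j=\pm\frac j3kF_{j-1}$ for $j=1,2,3$, with a common sign. Therefore
\[
C_{ABCD}C^{ABCD}=-8\Psi_1\Psi_3+6\Psi_2^2=-\tfrac83k^2(F_0F_2-F_1^2)=-\tfrac43k^2F_{AB}F^{AB}.
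\]
For an ASD metric the first Pontryagin form is a constant multiple of $C_{ABCD}C^{ABCD}\,\mathrm{vol}$. Since $F_{A'B'}=0$, the form $F\wedge F$ is a non-zero constant multiple of $F_{AB}F^{AB}\,\mathrm{vol}$. This proves the lemma on a dense set, and hence on $M$. \hfill$\square$

\end{document}
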